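# Imbalance of the Jacobian determinant as a measure of shape in static billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** In angular variables, the Jacobian determinant of a billiard map splits phase space into an expanding and a contracting region. These were recently reported, on numerical evidence, to balance. We determine when they do. They always balance if states are counted along long orbits. In area, the contracting fraction exceeds the expanding one by an amount $b>0$ for every star-shaped table except the centered circle. For convex tables we prove the sharp inequality $\pi^2b\ge\int_0^{2\pi}|\arctan(R'/R)|\,d\theta$, and an upper bound that is larger by a necessary logarithm. For arbitrary boundary coordinates, and in every dimension, we prove that a convex table differs from an ellipsoid by a volume $O(b)$, with an explicit constant and an optimal linear rate. This gives a quantitative form of the Arnold–Tabachnikov characterization of ellipsoids. We also prove the observed $2p^2$ rule for the number of domains of every convex oval billiard.

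> A conservative map seen in noncanonical variables stretches some parts of phase space and compresses others. One might expect the two parts to have equal area. Time reversal, however, carries the stretched part onto the compressed one, and enlarges it on the way. We show that the difference of the two areas measures the shape of the table. With the polar angle as coordinate, it controls the distance to a circle. With any coordinate, it controls the distance to an ellipse.

## I. INTRODUCTION

A billiard describes a particle that moves freely inside a table and reflects specularly at its boundary. The collision map preserves the Liouville measure [1]. Phase portraits are often drawn instead in the polar angle $\theta$ of the collision and the angle $\alpha$ between the trajectory and the tangent. In these variables the Jacobian determinant $\det J$ is not constant. A standard example is the elliptical-oval billiard [2],

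$$R(\theta)=\frac{1-e^2}{1+e\cos q\theta}+\epsilon\cos p\theta. \tag{1}$$

Da Fonseca, Livorati, Medrano-T, Oliveira and Leonel [3] proposed to read $\det J$ as a deformation field. They found numerically that the ratio $r$ of contracting to expanding states is close to one, and interpreted this as an equality of areas. They also observed $2p^2$ domains for the oval billiard and proved that period-two orbits have unit determinant. Da Fonseca, Leonel and Oliveira [4] later wrote $\det J$ as a ratio of invariant densities, which gives unit determinant for all periods. Neither work proves the balance or the rule for the number of domains.

The extreme case $\det J\equiv1$ is understood, in a different language. Arnold and Tabachnikov [5] proved that a smooth closed strictly convex hypersurface is an ellipsoid if it has a nonvanishing normal field $N$ satisfying the Joachimsthal identity $(N_x+N_y)\cdot(y-x)=0$ for all pairs of its points. Their planar theorem is equivalent to one of Glutsyuk [6]. Their proof uses a fifth-order Taylor expansion, and gives no information when the identity holds only approximately.

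Three other lines of work are related. Evans [7] studied when a billiard with uniformly random reflections is reversible with respect to surface measure. Bialy [8] bounded the distance of a table from a circle, or of a centrally symmetric table from an ellipse, by the measure of a set free of maximizing orbits. A proof of the near-boundary Birkhoff conjecture, for tables with an exact foliation by caustics, has been announced [9]. We use none of these results.

Here we show that the balance holds for orbit counts and fails for areas, and we estimate the failure sharply. The main results are Eqs. (9), (10), (15) and (16). The last two need no symmetry, no curvature bound and no prior closeness to an ellipsoid. To our knowledge they are the first quantitative version of the theorem of Ref. [5].

Section II introduces the mapping and the imbalance. Section III treats polar coordinates and counts the domains. Section IV treats arbitrary coordinates and dimensions, and Section V concludes. The longer derivations are in the Appendices.

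## II. MODEL, MAPPING AND IMBALANCE

Let $\gamma(t)$, $t\in\mathbb R/2\pi\mathbb Z$, be a regular counterclockwise $C^2$ parametrization of the boundary. Put $\rho=|\gamma'|$ and $w=\rho\sin\alpha$, with $0<\alpha<\pi$. The mapping is $T(t_0,\alpha_0)=(t_1,\alpha_1)$. Throughout, *convex* means convex with a $C^2$ boundary that contains no segment. The curvature may vanish.

Let $\lambda=dt\,d\alpha/2\pi^2$ be the normalized coordinate area, and let $M_+$ and $M_-$ be the regions $\det J>1$ and $\det J<1$. We study

$$b=\lambda(M_-)-\lambda(M_+),\qquad r=\frac{\lambda(M_-)}{\lambda(M_+)}. \tag{2}$$

A state can be labeled by the endpoints $(t_0,t_1)$ of its chord. Tangential chords correspond to a null set of states, by Sard's theorem, and are discarded. Let $L$ be the length of the chord and $\psi$ its direction. If $\phi$ is the direction of the tangent, then $\psi=\phi_0+\alpha_0=\phi_1-\alpha_1$. Differentiating $\psi=\arg[\gamma(t_1)-\gamma(t_0)]$ gives

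$$\partial_0\psi=\frac{w_0}{L},\qquad \partial_1\psi=\frac{w_1}{L}. \tag{3}$$

Hence $dt_0\,d\alpha_0=(w_1/L)\,dt_0\,dt_1$ and $dt_1\,d\alpha_1=(w_0/L)\,dt_0\,dt_1$, so that

$$\det J=\frac{w_0}{w_1}. \tag{4}$$

This is the formula of Ref. [4]. The Liouville measure is $\mu=w\,dt\,d\alpha=(w_0w_1/L)\,dt_0\,dt_1$.

Let $I(t,\alpha)=(t,\pi-\alpha)$. The involution $S=I\circ T$ reverses the chord. It exchanges $w_0$ and $w_1$, and therefore exchanges $M_+$ and $M_-$. Since $\mu$ is symmetric in the endpoints, $\mu(M_+)=\mu(M_-)$. Applying the same exchange to the coordinate area gives

$$b=\int(1-\det J)_+\,d\lambda=\frac1{4\pi^2}\iint|\partial_1\psi-\partial_0\psi|\,dt_0\,dt_1, \tag{5}$$

where the last integral runs over the chords of the table.

Thus $b\ge0$, with equality only if $\det J\equiv1$. When $b>0$ we have $r\ge(1+b)/(1-b)$. This is an equality if the set $\det J=1$ is null, as it is for analytic convex boundaries.

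Counting states along orbits gives a different answer. *For any table with $b>0$, take uniformly distributed initial conditions and record the first $N$ states of each orbit. Then*

$$\lim_{N\to\infty}\frac{\sum_{n<N}\lambda(T^{-n}M_-)}{\sum_{n<N}\lambda(T^{-n}M_+)}=1. \tag{6}$$

To see this, let $f_\pm$ be the indicator functions of $M_\pm$. From $f_-=f_+\circ I\circ T$ and $ITI=T^{-1}$ we obtain $f_-\circ T^n=f_+\circ T^{-n-1}\circ I$. By Birkhoff's ergodic theorem, forward and backward time averages exist and agree almost everywhere. They therefore satisfy $\bar f_-=\bar f_+\circ I$. Since $I$ preserves $\lambda$, the two averages have the same $\lambda$-integral. It is positive because $\int\bar f_+\,d\mu=\mu(M_+)>0$. Dominated convergence gives Eq. (6).

Ergodicity is not needed. Ref. [3] does not specify its sampling, but its values close to one are what Eq. (6) predicts for states collected from phase portraits.

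## III. AREAS AND NUMBER OF THE DEFORMATION DOMAINS

We now take $t=\theta$ and any positive $C^2$ radius $R(\theta)$. Write $\theta_0=\xi-a$ and $\theta_1=\xi+a$, with $0<a<\pi$. In a frame rotated by $\xi$, the chord has components $(R_1-R_0)\cos a$ and $(R_1+R_0)\sin a$. Therefore

$$\psi=\xi+\frac\pi2-\beta,\qquad \beta(\xi,a)=\arctan\left[\frac{R_1-R_0}{R_1+R_0}\cot a\right]. \tag{7}$$

Since $\partial_a\beta=\partial_0\psi-\partial_1\psi$, the sign of $\det J-1$ is that of $\partial_a\beta$. Chord reversal is $(\xi,a)\mapsto(\xi+\pi,\pi-a)$, and $d\theta_0\,d\theta_1=2\,d\xi\,da$. For a convex table, Eq. (5) becomes

$$\pi^2b=\int_0^{2\pi}\!\!\int_0^{\pi/2}|\partial_a\beta|\,da\,d\xi. \tag{8}$$

For a nonconvex table the integral is restricted to chords that lie inside it.

It follows that *$b>0$ for every star-shaped table other than a circle centered at the origin.* The chords with $a=\pi/2$ pass through the origin, lie inside the table and are transverse to the boundary. By compactness, the last two properties persist for $a$ near $\pi/2$. If $b=0$, then $\beta$ vanishes for these $a$, because $\beta(\xi,\pi/2)=0$. So $R$ has a whole interval of periods $2a$ and is constant.

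To estimate $b$, let $\chi=\arctan(R'/R)$ be the tilt of the normal relative to the radius. Let $U=\int_0^{2\pi}|R'/R|\,d\theta$ be the total variation of $\ln R$. *Every convex table, with any interior origin, satisfies*

$$\pi^2b\ \ge\ \int_0^{2\pi}|\chi|\,d\theta\ \ge\ \arccos^2\frac{R_{\min}}{R_{\max}}, \tag{9}$$

*and, when $0<U\le\pi^2/2$,*

$$\pi^2b\ \le\ U\left(3+2\ln\frac{\pi^2}{2U}\right). \tag{10}$$

The first inequality in Eq. (9) follows from Eq. (8), because $\beta$ runs from $\chi(\xi)$ to $0$ as $a$ runs from $0$ to $\pi/2$. It is an equality exactly when $\beta(\xi,\cdot)$ is monotone on this interval for every $\xi$.

The other two inequalities are derived in Appendix A. There we also show that $\int|\chi|\,d\theta=U[1+O(U)]$, and that the logarithm in Eq. (10) is necessary. As $U\to0$, the imbalance thus lies between the orders $U$ and $U\ln(1/U)$, and both occur.

For the oval billiard $R=1+\epsilon\cos p\theta$, Eq. (7) reads

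$$\tan\beta=-\epsilon\sin p\xi\;f_c(a),\qquad f_c(a)=\frac{\sin pa\,\cot a}{1+c\cos pa},\qquad c=\epsilon\cos p\xi. \tag{11}$$

Replacing $R$ by a multiple of $1/R$ only changes the sign of $\beta$. So the elliptical family, $\epsilon=0$ in Eq. (1), obeys Eq. (11) with $(e,q)$ in place of $(\epsilon,p)$ and the opposite sign. This proves, for convex tables, the exchange of the two regions seen in Ref. [3].

For $p=1$, the function $f_c=\cos a/(1+c\cos a)$ is monotone for all $|c|<1$. The first inequality in Eq. (9) is then an equality. For the ellipse with the origin at a focus ($q=1$, $\epsilon=0$) we have $\chi=\sum_{k\ge1}(-1)^{k+1}e^k\sin(k\theta)/k$, which is positive on $(0,\pi)$. Integration gives

$$r=\frac{\pi^2+4\Lambda(e)}{\pi^2-4\Lambda(e)},\qquad \Lambda(e)=e+\frac{e^3}{3^2}+\frac{e^5}{5^2}+\cdots. \tag{12}$$

The ratio of areas is about $1.28$ at $e=0.3$ and tends to $3$ as $e\to1$. The same formula, with $\epsilon$ in place of $e$, holds for the oval with $p=1$ and $\epsilon\le1/2$. As $e\to0$, all three terms of Eq. (9) are asymptotic to $4e$, so neither constant can be improved.

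Convexity cannot be dropped from Eq. (9). Fix $0<\epsilon<1$ in the oval billiard and let $p\to\infty$. Fix also $\alpha$ and the phase $p\theta\notin\pi\mathbb Z$. Magnified $p$ times about the starting point, the boundary converges locally in $C^1$ to parallel lines. The particle crosses to the opposite wall of its lobe, with $\rho_1/\rho_0\to1$ and $\sin\alpha_1\to\sin\alpha_0$. Hence $\det J\to1$, and $b\to0$ by Eq. (5) and dominated convergence. Meanwhile $R_{\min}/R_{\max}$ stays fixed.

Equation (7) also determines the number of domains, meaning the connected components of $M_+$ and $M_-$. Appendix C proves the following.

1. The oval billiard has exactly $2p^2$ domains in its whole convex range $0<\epsilon\le1/(1+p^2)$.
2. The elliptical family has exactly $2q^2$ domains in its whole convex range $0<e<1$, $e(q^2-1)\le1$.
3. For $p=q$ and all sufficiently small $e=\epsilon>0$, there are exactly $4p(p+1)$ domains.

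The first two statements establish rules observed in Ref. [3]. The third corrects the rule $2(p+q)^2$ proposed there, which counts the cells of the limiting pattern as $e\to0$. For $p\ge2$, some of these cells are joined by narrow necks at every small $e>0$.

## IV. ELLIPSOIDS AND THE UNITARY JACOBIAN DETERMINANT

The imbalance depends on the boundary coordinate. An ellipse has $b>0$ in the polar angle, unless it is a centered circle, but $b=0$ in the eccentric anomaly. We now ask how small $b$ can be for a given table. The answer has the same form in every dimension.

Let $\Omega\subset\mathbb R^m$, $m\ge2$, be a convex table with volume $|\Omega|$, diameter $D$, outward unit normal $n$ and surface measure $dA$. Let $\omega_m$ be the volume of the unit ball. Boundary coordinates enter only through their volume element. We take this to be any probability measure $\nu=dA/\rho$ with $\rho$ positive and continuous.

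Let $\lambda$ be the product of $\nu$ and the uniform probability on inward directions. For $m=2$ and $\nu=dt/2\pi$, this is the measure of Section II. In terms of the endpoints $x,y$ of the chord, the solid angle formula gives

$$\lambda(dx,dy)=\frac{2}{m\omega_m}\,\frac{n_y\cdot(y-x)}{|y-x|^m}\,\nu(dx)\,dA(y). \tag{13}$$

The billiard map is again chord reversal followed by a map that preserves $\lambda$, namely reversal of the tangential velocity. Write $\lambda^\top$ for $\lambda$ with the endpoints exchanged, and $\|\cdot\|$ for the total variation norm. The Jacobian determinant relative to $\lambda$ and the imbalance defined by Eq. (2) are

$$\det J=\frac{d\lambda^\top}{d\lambda}=\frac{\rho_x\,n_x\cdot(x-y)}{\rho_y\,n_y\cdot(y-x)},\qquad b=\tfrac12\|\lambda-\lambda^\top\|. \tag{14}$$

Thus $\det J=1$ is the Joachimsthal identity for $N=\rho n$, and $b$ measures its average failure.

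*For every convex table $\Omega$ and every $\nu$, there is an ellipsoid $\mathcal E$ whose symmetric difference with $\Omega$ satisfies*

$$|\Omega\,\triangle\,\mathcal E|\ \le\ 12\pi\,m^2(m+1)\,\omega_m\,D^m\,b. \tag{15}$$

*In the plane there are, in addition, concentric homothetic ellipses $\kappa\mathcal E'\subset\Omega\subset\mathcal E'$ with*

$$1-\kappa\ \le\ 6\pi^2\,\frac{D^2}{|\Omega|}\,b. \tag{16}$$

The derivation is in Appendix B. Its idea is to weight each chord by the $m$-th power of its length. The weighted measure is affinely invariant, and the divergence theorem gives its low moments exactly. These moments identify the ellipsoid.

At $b=0$ we recover the theorem of Ref. [5] for closed convex hypersurfaces. Conversely, the ellipsoid $x\cdot Qx=1$ has $b=0$ when $\rho$ is proportional to $|Qx|$. For any other table, Eq. (15) gives a positive lower bound on $b$ that no change of boundary coordinate can remove.

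The linear rate is optimal in every dimension. Take the radial function $1+\epsilon Y$, where $Y$ is a nonzero spherical harmonic of degree three, and let $\nu$ be the normalized solid angle. The principal curvatures are $1+O(\epsilon)$. By Blaschke's rolling theorem, $n_x\cdot(x-y)=\frac12|x-y|^2[1+O(\epsilon)]$ uniformly. Also $\rho_x/\rho_y=1+O(\epsilon)$, so Eq. (14) gives $b=O(\epsilon)$.

On the other hand, suppose an ellipsoid is within volume $O(\epsilon)$ of this table. Its center and axes are then within $O(\epsilon)$ of those of the unit ball. Its radial function is therefore a polynomial of degree at most two, up to $O(\epsilon^2)$. Such polynomials are orthogonal to $Y$. Integrating the difference of the radial functions against $Y$ shows that $|\Omega\triangle\mathcal E|$ is at least a positive constant times $\epsilon$. The same example shows that the rate in Eq. (16) is optimal, since $|\Omega\setminus\kappa\mathcal E'|\le(1-\kappa^2)|\Omega|$.

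## V. SUMMARY AND CONCLUSIONS

We have separated two meanings of balance between expansion and contraction. In the Liouville measure, and in long orbit counts, the two regions balance for every table. In coordinate area, contraction prevails unless $\det J\equiv1$.

The excess measures shape. For convex tables in polar coordinates, it is at least the integrated tilt of the normal divided by $\pi^2$, with equality for ellipses seen from a focus. Near the circle it exceeds this bound by at most a logarithmic factor. In arbitrary coordinates and dimensions, it controls the distance to an ellipsoid at the optimal linear rate. The same chord description gives the exact number of domains in the convex oval and elliptical families.

We do not claim that the constants in Eqs. (10), (15) and (16) are best possible. The number of domains for nonconvex tables, and for general parameters in Eq. (1), remains open.

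## APPENDIX A: DERIVATION OF EQS. (9) AND (10)

A convex table contains the disc of radius $R_{\min}$. The distance $R\cos\chi$ from the origin to a tangent line is therefore at least $R_{\min}$. So $|\chi|\le\eta$, where $\eta=\arccos(R_{\min}/R)$. The function $\eta^2$ is $C^1$. Since $x/\tan x$ decreases on $[0,\pi/2)$,

$$|(\eta^2)'|=2\,\frac{\eta}{\tan\eta}\,|\tan\chi|\le2|\chi|.$$

The total variation of $\eta^2$ is at least $2\arccos^2(R_{\min}/R_{\max})$. This proves the second inequality in Eq. (9).

Moreover, $\cos\chi\,|\tan\chi|\le|\chi|\le|\tan\chi|$ and $\cos\chi\ge R_{\min}/R_{\max}\ge\exp(-U/2)$. Hence $U\exp(-U/2)\le\int|\chi|\,d\theta\le U$.

For Eq. (10), split the integral in Eq. (8) at $a=\tau$. By Eq. (3),

$$|\partial_a\beta|\le\partial_0\psi+\partial_1\psi=\partial_\xi\psi,$$

and the integral of $\partial_\xi\psi$ over $\xi$ is $2\pi$. The part $a<\tau$ therefore contributes at most $2\pi\tau$.

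For $a>\tau$, write $\tan\beta=\tanh v\,\cot a$ with $v=\frac12\ln(R_1/R_0)$. Then

$$|\partial_a\beta|\le|\partial_av|\cot a+\frac{|v|}{\sin^2a},\qquad \int|\partial_av|\,d\xi\le U,\qquad \int|v|\,d\xi\le aU.$$

This part contributes at most

$$U\int_\tau^{\pi/2}\left(\cot a+\frac a{\sin^2a}\right)da=U\left(\tau\cot\tau+2\ln\frac1{\sin\tau}\right)\le U\left(1+2\ln\frac\pi{2\tau}\right).$$

The choice $\tau=U/\pi$ gives Eq. (10).

To see that the logarithm is needed, take the convex ovals with $\epsilon=1/(1+p^2)$ and let $p\to\infty$. Then $U\sim4p\epsilon\sim4/p$. By Eq. (11), $\beta$ vanishes at $a=j\pi/p$ for $1\le j\le p/2$. At the midpoints $a_j=(j+\frac12)\pi/p$ we have $|\tan\beta|=\epsilon|\sin p\xi|\cot a_j$, which tends to zero uniformly. Summing the oscillations over $1\le j\le p/2-1$ gives

$$\pi^2b\ge[8+o(1)]\,\epsilon\sum_j\cot a_j=\left[\frac2\pi+o(1)\right]U\ln\frac1U.$$

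## APPENDIX B: DERIVATION OF EQS. (15) AND (16)

**The weighted measure.** Place the origin at the barycenter of $\nu$, which is an interior point. Introduce the cone probability measure and the dual point,

$$V(dy)=\frac{n_y\cdot y}{m|\Omega|}\,dA(y),\qquad y^*=\frac{n_y}{n_y\cdot y}.$$

The divergence theorem gives, for every vector $x$,

$$\int y^*\,V(dy)=0,\qquad \int(y^*\cdot x)\,y\,V(dy)=\frac xm. \tag{B1}$$

By Eq. (13),

$$\Pi:=\frac{\omega_m|y-x|^m}{2|\Omega|}\,\lambda=(1-y^*\cdot x)\,\nu(dx)\,V(dy).$$

The weight is symmetric in $x$ and $y$, so Eq. (14) implies

$$\|\Pi-\Pi^\top\|\le\delta,\qquad \delta:=\frac{\omega_mD^m}{|\Omega|}\,b.$$

By Eq. (B1), the first marginal of $\Pi$ is $\nu$. By the choice of origin, the second is $V$. Hence $\|\nu-V\|\le\delta$.

Let $\Pi_0=(1-y^*\cdot x)V(dx)V(dy)$. The kernel $1-y^*\cdot x$ is nonnegative by convexity and has $V$-integral one in $y$. Thus $\|\Pi-\Pi_0\|=\|\nu-V\|\le\delta$, and the triangle inequality yields

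$$\iint|x^*\cdot y-y^*\cdot x|\,V(dx)\,V(dy)=\|\Pi_0-\Pi_0^\top\|\le3\delta. \tag{B2}$$

The coordinate measure $\nu$ has now disappeared. Exact symmetry of $x^*\cdot y$ is a classical characterization of Euclidean norms; see Ref. [10].

**Normalization.** The left side of Eq. (B2), the ratio $\kappa$ and ratios of volumes are all invariant under linear maps. Keeping the number $\delta$ fixed, apply a linear map after which $\int(y\cdot z)^2\,V(dy)=|z|^2/m$ for all $z$. From now on $\Omega$ is the transformed body and $R(u)$ is its radial function on the unit sphere. Equation (B1) gives

$$x^*-x=m\int(x^*\cdot y-y^*\cdot x)\,y\,V(dy).$$

By Eq. (B2), $\int|x^*-x|\,dV\le3mR_{\max}\delta$.

Let $\sigma$ be the uniform probability on the sphere. At $x=R(u)u$ we have

$$x^*=\frac uR-\frac{\nabla R}{R^2},\qquad dV=\frac{\omega_m}{|\Omega|}R^m\,d\sigma.$$

Keeping only the component of $x^*-x$ orthogonal to $u$, we obtain

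$$\frac{\omega_m}{|\Omega|}\int R^{m-2}|\nabla R|\,d\sigma\le3mR_{\max}\delta. \tag{B3}$$

**The plane.** For $m=2$, the left side of Eq. (B3) is at least $(R_{\max}-R_{\min})/|\Omega|$. The normalization and the Cauchy–Schwarz inequality give

$$1=\int|y|^2\,dV=\frac{\int R^4\,d\sigma}{\int R^2\,d\sigma}\ge\int R^2\,d\sigma=\frac{|\Omega|}\pi.$$

Therefore $1-R_{\min}/R_{\max}\le6\pi\delta$. Undoing the linear map gives Eq. (16).

**Any dimension.** We first bound $R_{\max}$ by a standard argument for convex bodies. For each unit vector $u$, the mean of $(z\cdot u)^2$ over $z\in\Omega$ is $1/(m+2)$. Choose $u$ with $R(u)=R_{\max}$ and put $s=m/(m+1)$.

The set $(1-s)R_{\max}u+s\Omega$ lies in $\Omega$ and has volume $s^m|\Omega|\ge|\Omega|/3$. The root mean square of $z\cdot u$ over this set is therefore at most $\sqrt{3/(m+2)}$. By the triangle inequality in $L^2$, it is at least $(1-s)R_{\max}-s/\sqrt{m+2}$. Hence

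$$R_{\max}^2\le(1+\sqrt3)^2\,\frac{(m+1)^2}{m+2}\le8(m+1).$$

Next, every $C^1$ function $f$ on the sphere satisfies

$$\iint|f(u)-f(u')|\,d\sigma\,d\sigma\le\frac\pi2\int|\nabla f|\,d\sigma.$$

To verify this, integrate $|\nabla f|$ along the shortest arc from $u$ to $u'$. For pairs at a given distance, each point of the arc is uniformly distributed, and the mean distance is $\pi/2$.

Take $f=R^m$, and choose $u'$ for which the inner integral does not exceed its mean. The centered ball $B$ of radius $R(u')$ then satisfies, by Eq. (B3),

$$\frac{|\Omega\triangle B|}{|\Omega|}=\frac{\omega_m}{|\Omega|}\int|R^m-R(u')^m|\,d\sigma\le\frac{3\pi}2\,m^2R_{\max}^2\,\delta\le12\pi m^2(m+1)\,\delta.$$

Undoing the linear map gives Eq. (15).

## APPENDIX C: DERIVATION OF THE NUMBER OF DOMAINS

For a convex table, $(\xi,a)$ are global coordinates on phase space. We therefore count the components of the set $\partial_a\beta\ne0$.

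**Oval and elliptical families.** The case $q=1$ follows from the monotonicity of $f_c$ noted in Section III. In all other cases, convexity implies $|c|\le1/2$ in Eq. (11).

Put $x=pa\in(0,p\pi)$. The derivative $f_c'$ is a nonvanishing multiple of

$$\sin x\,(1+c\cos x)-\frac p2(\cos x+c)\sin\frac{2x}p.$$

This expression is nonzero where $\cos x=-c$. Its zeros are thus those of

$$H(x)=\frac{\sin x\,(1+c\cos x)}{\cos x+c}-\frac p2\sin\frac{2x}p.$$

Direct differentiation gives

$$H'(x)=\frac{\sin^2x\,(1-2c^2-c\cos x)}{(\cos x+c)^2}+2\sin^2\frac xp>0,$$

because $1-2c^2-|c|\ge0$.

The function $H$ has $p$ poles and vanishes at the endpoints $0$ and $p\pi$. It has exactly one simple zero between each pair of consecutive poles, and no other zero in $(0,p\pi)$. These $p-1$ zeros depend continuously on $c$. They form $p-1$ disjoint closed curves, which are graphs over $\xi$. Together with the $2p$ lines $\sin p\xi=0$, the curves cut the cylinder into $2p^2$ cells of alternating sign.

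**The case $p=q$, $e=\epsilon$.** The table is convex for small $e$, and Eq. (1) becomes

$$R=1-\frac{e^2\sin^2p\theta}{1+e\cos p\theta}=1-\frac{e^2}2+\frac{e^2}2\cos2p\theta+\frac{e^3}4(\cos p\theta-\cos3p\theta)+O(e^4).$$

Put $z=\cos p\xi$, $y=\cos a$ and $Z_i=\cos p\theta_i$. Then

$$Z_1-Z_0=-2\sin p\xi\sin pa,\qquad Z_0+Z_1=2z\cos pa,\qquad Z_0Z_1=z^2+\cos^2pa-1.$$

Since $R$ is rational in $\cos p\theta$, Eq. (7) takes the form

$$\tan\beta=-e^2\sin p\xi\;F,\qquad F=y\,\frac{\sin pa}{\sin a}\,K.$$

Here $K$ is analytic in $e$, $Z_0+Z_1$ and $Z_0Z_1$. So $F$ is analytic in $(e,z,y)$ for small $e$ on the closed square $|z|,|y|\le1$. The expansion of $R$ gives

$$F=z\,g+eF_1+O(e^2),\qquad g=\sin2pa\,\cot a,\qquad F_1|_{z=0}=\tfrac12\,g\cos pa.$$

Each of the $2p$ strips between consecutive lines $\sin p\xi=0$ is a copy of this square. Its domains are the components of the set $G:=\partial_yF\neq0$.

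The function $g$ is a polynomial of degree $2p$ in $y$. All its roots lie in $(-1,1)$, and they are simple except for a double root at $y=0$. Hence $dg/dy$ has $2p-1$ simple roots $y_j$ in $(-1,1)$, and $g(y_j)\ne0$ unless $y_j=0$.

At $e=0$, the zero set of $G=z\,dg/dy$ cuts the square into $2p$ rows of two cells. It is transverse to the sides and avoids the corners. It is regular except for nondegenerate saddles at $(0,y_j)$. By the implicit function theorem and the Morse lemma with parameters, its topology can change for small $e$ only at these saddles.

For $y_j=\cos a_j\ne0$, the perturbed critical value is

$$e\,\partial_yF_1(0,y_j)+O(e^2)=\frac{e\,p\,g(y_j)\sin pa_j}{2\sin a_j}+O(e^2).$$

This is nonzero for small $e>0$, since $g(y_j)\ne0$ forces $\sin pa_j\ne0$. These $2p-2$ crossings therefore open into necks.

The crossing at $y=0$ persists. For even $p$, the function $F$ is divisible by $y^2$. The line $y=0$ then stays in the zero set of $G$, and the other branch still crosses it. For odd $p$, the function $G$ is even under $(z,y)\mapsto(-z,-y)$, so the saddle stays at the origin. There $\{Z_0,Z_1\}=\{1,-1\}$ and $R_0=R_1=1$, which gives $K=0$ and $G=0$.

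Each neck joins two cells in adjacent rows. There is at most one neck between any two rows, so the necks form no cycle. Each strip has $4p-(2p-2)=2p+2$ domains, and the total is $4p(p+1)$.
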